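\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Freezing with and without a shifted decorated Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag and Zeitouni considered point processes whose Laplace functional satisfies $L[\theta_yf]=g(y-\tau_f)$, with one profile $g$ for all test functions $f$. They conjectured that, if the tail of $g$ is regular, such a process is a randomly shifted decorated Poisson point process (SDPPP) and $g$ is a mixture of Gumbel laws. We show that both conclusions can fail, and we prove a characterization that replaces them. If the maximum has an exponential moment, the property holds exactly when the process becomes an SDPPP after an independent Gumbel shift. No subexponential tail bound suffices for this. We also give a necessary and sufficient condition on the decoration under which the Gumbel shift can always be removed, and explicit sufficient conditions, one of them with an optimal constant.
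\end{abstract}
\maketitle

\section{Introduction}

In branching Brownian motion, particles move as independent Brownian motions and each splits in two at rate one. After a deterministic centering, their positions converge in law to a point process, which was identified in \cite{ABBS,ABK}. It is a Poisson process of exponential intensity whose atoms are replaced by independent clusters, the whole being moved by an independent random amount. Branching random walks have limits of the same form \cite{Mad}.

We write $\theta_x$ for translation by $x$, so that $\theta_x\delta_z=\delta_{z+x}$ and $\theta_xf=f(\cdot-x)$. For a locally finite point measure $\mu$ on $\R$, let $\langle f,\mu\rangle=\int f\,d\mu$, let $\M(\mu)$ be the supremum of the atoms, and let $\mu^\circ=\theta_{-\M(\mu)}\mu$ be $\mu$ seen from its tip. The letter $\xi$ always denotes an almost surely nonzero point process.

\begin{defn}
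Let $(x_i)$ be a Poisson process of intensity $e^{-cx}dx$, $c>0$, and let $D_i$ be independent copies of a point process $D$, independent of $(x_i)$. If $\psi=\sum_i\theta_{x_i}D_i$ is locally finite and nonzero, it is a decorated Poisson point process (DPPP) with exponent $c$ and decoration $D$. If $Z$ is independent of $\psi$, then $\theta_Z\psi$ is a randomly shifted DPPP (SDPPP).
\end{defn}

Derrida and Spohn \cite{DS} observed that the function $y\mapsto\E\exp(-\sum_ie^{\beta(z_i-y)})$, where the $z_i$ are the particle positions, has a limiting shape that `freezes': it is the same for all large $\beta$. Subag and Zeitouni \cite{SZ} extended this notion to the class $C_c^+$ of nonzero, nonnegative, continuous functions of compact support. Put $L_\xi[f\,|\,y]=\E e^{-\langle\theta_yf,\xi\rangle}$ and consider their three conditions.
\begin{enumerate}
\item[(US)] There is a function $g$ such that, for every $f\in C_c^+$, we have $L_\xi[f\,|\,y]=g(y-\tau_f)$ for some $\tau_f\in\R$ and all $y$.
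\item[(SUS)] (US) holds with $g(y)=\E\exp(-e^{-c(y-Z)})$, for some $c>0$ and some random variable $Z$.
\item[(SDP)] $\xi$ has the law of an SDPPP.
\end{enumerate}
The implications (SDP)$\Rightarrow$(SUS)$\Rightarrow$(US) are elementary. The main theorem of \cite{SZ} concerns the reverse implications. It assumes that $g$ is increasing and that, for some $c_\xi>0$,
\begin{equation}\label{RV}
\lim_{x\to\infty}\frac{1-g(x+y)}{1-g(x)}=e^{-c_\xi y},\qquad y\in\R,
\end{equation}
and it needs further hypotheses to deduce (SDP) from (US). Conjecture 10 of \cite{SZ} states that \eqref{RV} alone makes the three conditions equivalent.

We show that neither implication can be reversed under \eqref{RV}. One of the counterexamples is easy to describe. Let $\vartheta$ be uniform on $(0,\pi/2)$. Given $\vartheta$, let $\xi_1,\xi_2$ be independent Poisson processes of intensities $e^{-x}dx/\cos^2\vartheta$ and $e^{-x}dx/\sin^2\vartheta$. Then
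\begin{equation}\label{example}
\xi=\xi_1+\xi_2+\theta_{-1}\xi_2
\end{equation}
satisfies (SUS) with $g(y)=\erfc(e^{-y/2})$, but it is not an SDPPP.

The following consequence of Theorems \ref{main} and \ref{counter} says what (US) does characterize. By a Gumbel variable of scale $1/c$ we mean one with distribution function $\exp(-e^{-cy})$.

\begin{cor}\label{intro}
Suppose that $\limsup_{y\to\infty}-y^{-1}\log\Pp\{\M(\xi)>y\}>0$. Then (US) holds if and only if $\theta_G\xi$ is an SDPPP for an independent Gumbel variable $G$ of some scale. The shift by $G$ cannot be omitted. The hypothesis cannot be replaced by any bound $\Pp\{\M(\xi)>y\}\le e^{-\omega(y)}$ with $\omega(y)=o(y)$.
\end{cor}

Section \ref{s:results} states the results and Section \ref{s:relations} compares them with earlier work. The converse part of the main theorem is proved in Section \ref{s:converse}. Sections \ref{s:basic} and \ref{s:decoration} prepare for the direct part, which is completed in Section \ref{s:direct}. Sections \ref{s:species}--\ref{s:tail} contain the counterexamples. The standard facts (F1)--(F4) that we use are listed in the appendix.

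\section{Main Results}\label{s:results}

Under (US), the function $g$ is continuous and monotone, takes values in $(0,1)$, and has infimum $0$ and supremum $1$ \cite[Lemma 12]{SZ}. After a reflection of the line, we may take it to be increasing.

Every DPPP is a deterministic translate of one whose decoration satisfies $\M(D)=0$, by (F2), and we normalize decorations in this way. For such a DPPP $\psi$, with exponent $c$, set
\[
\Lambda=\int_\R e^{-cx}\,\Pp\{\theta_xD\in\cdot\}\,dx,\qquad
\Psi(f)=\int\big(1-e^{-\langle f,\mu\rangle}\big)\Lambda(d\mu).
\]
Then $L_\psi[f\,|\,0]=e^{-\Psi(f)}$ and $\Psi(\theta_yf)=e^{-cy}\Psi(f)$.

\begin{defn}
(1) The process $\xi$ is \emph{modelled on} $\psi$ if there is a function $\phi$ with $L_\xi[f\,|\,0]=\phi(\Psi(f))$ for all $f\in C_c^+$. Equivalently, $\xi$ satisfies (US) with the same shifts $\tau_f$ as $\psi$.

(2) The DPPP $\psi$ is \emph{rigid} if every process modelled on it has the law of $\theta_Z\psi$ for some independent $Z$.

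(3) The DPPP $\psi$ is \emph{localizable} if, for every independent $Z$ with a positive continuous density and every $\epsilon>0$, there is a measurable set $B$ of point measures such that $\Pp\{\theta_Z\psi\in B\}>0$ and
\[
\Pp\{|Z|>\epsilon\mid\theta_Z\psi\in B\}<\epsilon.
\]
\end{defn}

Localizability says that some observation of the shifted process, however unlikely, nearly determines the shift. We shall also use two more explicit conditions. In the first, $X$ is an independent standard Gaussian variable.
\begin{enumerate}
\item[(N)] There are lower semicontinuous $f_n\ge0$ such that $\langle f_n,\theta_XD\rangle$ tends to $0$ in probability, while $\langle f_n,\psi\rangle$ does not.
\item[(E)] $\E e^{tD([-\epsilon,0])}<\infty$ for some $\epsilon>0$ and $t=-\log(1-e^{-c\epsilon})$.
\end{enumerate}
Thus (N) says that a single cluster is negligible within the whole process.

Under \eqref{RV}, the decoration $D(\xi)$ of \cite{SZ} is defined as $\bar\xi^\circ$, where $\bar\xi$ is the limit in law of $\theta_{-y}\xi$ conditioned on $\M(\xi)>y$, as $y\to\infty$.

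\begin{thm}\label{main}
Let $\xi$ be an almost surely nonzero point process.
\begin{description}
\item[Converse part] If $\theta_G\xi$ is an SDPPP for an independent Gumbel variable $G$ of some scale, then (US) holds.
\item[Direct part] Suppose that (US) holds with $g$ increasing, and that
\begin{equation}\label{tail}
c:=\limsup_{y\to\infty}\frac1y\log\frac1{1-g(y)}>0.
\end{equation}
\end{description}
\begin{enumerate}
\item[(a)] We have $c<\infty$, and $\xi$ is modelled on a DPPP $\psi$ with exponent $c$. If $G$ is an independent Gumbel variable of scale $1/c$, then $\theta_G\xi\eqd\theta_Y\psi$ for some $Y$ independent of $\psi$. In particular $\xi^\circ\eqd\psi^\circ$. Under \eqref{RV}, $c=c_\xi$ and the decoration of $\psi$ is $D(\xi)$.
\item[(b)] (SDP) holds with exponent $c$ if and only if (SUS) holds with this $c$.
\item[(c)] A DPPP is rigid if and only if it is localizable. In particular, if $\psi$ is localizable then (SUS) and (SDP) hold.
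\item[(d)] A DPPP that satisfies (N) or (E) is rigid.
\end{enumerate}
\end{thm}

\begin{cor}\label{explicit}
In the setting of the direct part, (SDP) holds in each of the following cases, where $D$ is the decoration of $\psi$.
\begin{enumerate}
\item $\langle e^{\beta x},D\rangle<\infty$ almost surely for every $\beta>c$. This includes all almost surely finite decorations, with no moment assumption.
\item $\psi((-y,\infty))/\alpha(y)\to1$ in probability as $y\to\infty$, for some deterministic function $\alpha$.
\end{enumerate}
\end{cor}

The next theorem disproves the conjecture. It also shows that the constant in (E) and the hypothesis \eqref{tail} are optimal.

\begin{thm}\label{counter}
\begin{enumerate}
\item[(i)] The process \eqref{example} satisfies (SUS) and \eqref{RV}, but it does not satisfy (SDP) with any exponent.
\item[(ii)] Let $c,\epsilon>0$ and $t<-\log(1-e^{-c\epsilon})$. There is a process that satisfies (US), \eqref{RV} with $c_\xi=c$, and $\E e^{tD(\xi)([-\epsilon,0])}<\infty$, but does not satisfy (SDP) with any exponent.
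\item[(iii)] There is a process that satisfies (US) and \eqref{RV}, but does not satisfy (SUS) for any $c>0$.
\item[(iv)] Let $\omega(y)=o(y)$ as $y\to\infty$. There is a process $\xi$ that satisfies (US) and $\Pp\{\M(\xi)>y\}\le e^{-\omega(y)}$ for large $y$, such that $\xi^\circ$ does not have the law of $\psi^\circ$ for any DPPP $\psi$.
\end{enumerate}
\end{thm}

Corollary \ref{intro} follows, since $1-g(y-\tau_f)\le\Pp\{\M(\xi)>y\}$ for $f$ supported in $(0,\infty)$. By (iv), processes that satisfy (US) but not \eqref{tail} need not be related to any DPPP. We do not classify them.

\section{Relations to other works}\label{s:relations}

\subsection{Characterizations of SDPPPs}
References to statements of \cite{SZ} use the numbering of its arXiv version. Parts (a) and (b) of Theorem \ref{main} extend Theorem 9(a),(b) there from \eqref{RV} to \eqref{tail}; under \eqref{RV}, the identity $\theta_G\xi\eqd\theta_Y\psi$ is already in \cite{SZ}. Theorem 9(c) there assumes that $\langle e^{\beta x},\xi\rangle<\infty$ for all $\beta>c$. This implies case (1) of Corollary \ref{explicit}, which only involves one cluster. Case (2) is the law of large numbers in Theorem 9(d) there. The notion of localizability was suggested by a conditioning argument in \cite[Section 7]{SZ}.

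The other case of \cite[Theorem 9(d)]{SZ} asserts that any exponential moment of $D(\xi)$ near its tip is enough. Theorem \ref{counter}(ii) shows that this is incorrect as stated, and (E) is the sharp replacement. The gap is in the last lemma of \cite[Section 7]{SZ}. In its notation $\Lambda_y=y\Lambda_1$, so $\Lambda_y^*(x)=y\Lambda_1^*(x/y)$, and the factor $y$ is lost in the formula for $\hat h$. With this factor, $\hat h(0+)$ can be finite and $\hat h$ need not have a maximum in $(0,\infty)$. Also, by Theorem \ref{counter}(i), the equivalence of (SUS) and (SDP) in \cite[Corollary 3]{SZ} must be read with $c=c_\xi$.

The case of a Gumbel profile was settled by Maillard \cite{Mai}, see also \cite{DMZ}, and we use that result. Bhattacharya \cite{Bh} proves a version of the equivalence for random scalings, assuming a finite mean measure. By our examples, the version for shifts stated there also needs such a hypothesis. Maillard and Mallein \cite{MM} study SDPPPs as solutions of a branching fixed point equation.

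\subsection{Positive definite functions of a norm}
The problem resembles that of describing the characteristic functions of the form $\phi(\|x\|)$, and several of our ideas come from that subject. The proof under (N) follows the pattern of the theorem of Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK} on infinite-dimensional $L^p$ spaces. The averaging in Section \ref{s:decoration} parallels the classical way of embedding a norm in $L^p$ under a moment condition; see Koldobsky \cite{Ko}. The identity \eqref{CKS} behind \eqref{example} goes back to Cambanis, Keener and Simons \cite{CKS}. Radon inversion, a form of which appears in Section \ref{s:tail}, was applied to such laws by Richards \cite{Ri}. Lemma \ref{density} is an estimate of a familiar type for stable densities; compare \cite{Wa}.

\section{Proof of Theorem \ref{main}: the converse part}\label{s:converse}

Since an SDPPP satisfies (US), there are a function $g_1$ and numbers $\tau_f$ with $\E L_\xi[f\,|\,y-G]=g_1(y-\tau_f)$. So the bounded continuous functions $y\mapsto L_\xi[f\,|\,y+\tau_f]$, $f\in C_c^+$, all have the same convolution with the density of $G$. For scale $1/c$, the Fourier transform of this density is $\Gamma(1-i\lambda/c)$, which has no zeros. By Wiener's Tauberian theorem its translates span a dense subspace of $L^1(\R)$. Hence the functions coincide, which is (US). \qed

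\section{Basic properties of modelled processes}\label{s:basic}

We abbreviate `completely monotone on $(0,\infty)$' to CM.

\begin{lem}\label{basic}
Let $\xi$ be modelled on a DPPP $\psi$ with exponent $c$.
\begin{enumerate}
\item The function $\phi$ extends to a continuous nonincreasing function on $[0,\infty]$, with $\phi(0)=1$ and $\phi(\infty)=0$. For all lower semicontinuous $f:\R\to[0,\infty]$, we have $L_\xi[f\,|\,y]=\phi(e^{-cy}\Psi(f))$.
\item Let $Y$ have distribution function $\phi(e^{-cy})$ and let $G$ be Gumbel of scale $1/c$, with $Y,G,\xi,\psi$ independent. Then $\theta_G\xi\eqd\theta_Y\psi$.
\item We have $\xi\eqd\theta_Z\psi$ for some independent $Z$ if and only if $\phi$ is CM.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in C_c^+$, the map $s\mapsto\Psi(sf)$ is continuous and strictly increasing from $0$, and translating $f$ makes $\Psi(f)$ any positive number. As $s\mapsto L_\xi[sf\,|\,0]$ is continuous and nonincreasing, so is $\phi$, and $\phi(0+)=1$. Taking $f_n\uparrow\infty$ gives $\phi(\infty)=\Pp\{\xi=0\}=0$. Monotone convergence completes (1).

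The Laplace functionals at $f$ of both processes in (2) are equal to
\[
\Pp\{Y+G\le-c^{-1}\log\Psi(f)\}.
\]
Finally, $\theta_Z\psi$ is modelled on $\psi$ with $\phi(s)=\E\exp(-se^{cZ})$, so (3) follows from (1) and Bernstein's theorem.
\end{proof}

\section{Construction of the decoration}\label{s:decoration}

We prove parts (a) and (b) of Theorem \ref{main} by using $\xi$ itself as a decoration. Fix $0<\beta<c$ and put
\[
I(z)=\int_{-\infty}^ze^{\beta y}(1-g(y))\,dy>0.
\]
By \eqref{tail}, there are $\beta'>\beta$ and $y_n\to\infty$ with $1-g(y_n)\le e^{-\beta'y_n}$. Since $g$ is increasing, $I(y_n+2\sqrt{y_n})-I(y_n)\to0$. With $z_n=y_n+\sqrt{y_n}$, it follows that $I(z_n+t)/I(z_n)\to1$ for every $t\in\R$.

Take a Poisson process of finite intensity $I(z_n)^{-1}e^{-\beta x}\one_{x>-z_n}dx$, and replace each atom $x$ by an independent copy of $\theta_x\xi$. Minus the logarithm of the Laplace functional of the resulting process is
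\begin{equation}\label{average}
\frac1{I(z_n)}\int_{-\infty}^{z_n}e^{\beta y}\big(1-g(y-\tau_f)\big)dy
=e^{\beta\tau_f}\frac{I(z_n-\tau_f)}{I(z_n)}\longrightarrow e^{\beta\tau_f}.
\end{equation}
As $s\downarrow0$ we have $g(-\tau_{sf})\to1$, so $\tau_{sf}\to-\infty$. By (F1), $\exp(-e^{\beta\tau_f})$ is the Laplace functional of a point process.

The left side of \eqref{average} is subadditive in $f$, so $e^{\beta\tau_{2f}}\le2e^{\beta\tau_f}$ for every $\beta<c$. Also $\tau_{2f}>\tau_f$, because $L_\xi[f\,|\,0]<1$. Therefore $c<\infty$. Letting $\beta\uparrow c$ and using (F1) again, we see that $\exp(-e^{c\tau_f})$ is a Laplace functional.

Since $\tau_{\theta_yf}=\tau_f-y$, (F2) shows that this is the Laplace functional of a DPPP with exponent $c$. After translating $g$, we may assume that this DPPP $\psi$ is normalized. Then $\xi$ is modelled on $\psi$, with $\phi(e^{-cy})=g(y)$. Lemma \ref{basic} gives $\theta_G\xi\eqd\theta_Y\psi$. It also gives (b), since (SUS) with this $c$ means that $\phi$ is CM.

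Now assume \eqref{RV}. Then $c=c_\xi$, and $(1-\phi(\lambda s))/(1-\phi(s))\to\lambda$ as $s\downarrow0$. Let $J=\infty\cdot\one_{(0,\infty)}$ and $s=e^{-cy}$. For $f\in C_c^+$, Lemma \ref{basic}(1) gives, as $y\to\infty$,
\begin{align*}
\E\big[e^{-\langle\theta_yf,\xi\rangle}\mid\M(\xi)>y\big]
&=\frac{\phi(s\Psi(f))-\phi(s\Psi(f+J))}{1-\phi(s\Psi(J))}\\
&\longrightarrow\frac{\Psi(f+J)-\Psi(f)}{\Psi(J)}
=\int_0^\infty ce^{-cx}\,\E e^{-\langle f,\theta_xD\rangle}dx.
\end{align*}
So $\bar\xi$ is an independent exponential shift of $D$, and $D(\xi)\eqd D$. \qed

\section{Proof of Theorem \ref{main}: the direct part}\label{s:direct}

It remains to prove (c) and (d). By Lemma \ref{basic}(3), $\psi$ is rigid exactly when $\phi$ is CM for every $\xi$ modelled on $\psi$.

\begin{lem}
A DPPP $\psi$ is rigid if and only if it is localizable.
\end{lem}

\begin{proof}
Suppose that $\psi$ is not localizable, and let $Z,\epsilon$ witness this. Define the signed measure $m(dz)=(\one_{|z|>\epsilon}-\epsilon/2)\,\Pp\{Z\in dz\}$. For every measurable $B$,
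\[
\int\Pp\{\theta_z\psi\in B\}\,m(dz)\ge\frac\epsilon2\,\Pp\{\theta_Z\psi\in B\}.
\]
After normalization, the left side is therefore the law of a point process. This process is modelled on $\psi$, with $\phi(s)$ proportional to $\int\exp(-se^{cz})m(dz)$. Since $m([-\epsilon,\epsilon])<0$, uniqueness of Laplace transforms shows that $\phi$ is not CM.

Conversely, let $\psi$ be localizable and let $\xi$ be modelled on it. Take $Y,G$ as in Lemma \ref{basic}, and let $Z$ have the density $w(x)=\frac12\E e^{-|x-Y|}$. Let $B_n$ be the set provided by localizability for $\epsilon=1/n$, and put
\[
p_n(x)=\frac{\Pp\{\theta_x\psi\in B_n\}}{\Pp\{\theta_Z\psi\in B_n\}},\qquad
q_n(x)=\frac{\Pp\{\theta_x\xi\in B_n\}}{\Pp\{\theta_Z\psi\in B_n\}}.
\]
The probability measures $p_n(x)w(x)dx$ converge weakly to $\delta_0$. If $h$ is continuous with compact support, then $x\mapsto\E h(x-Y)/w(x)$ is bounded and continuous. Hence
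\begin{equation}\label{loc}
\int h(z)\,\E p_n(z+Y)\,dz=\int p_n(x)\,\E h(x-Y)\,dx\longrightarrow\frac{\E h(-Y)}{w(0)}.
\end{equation}
On the other hand, by Lemma \ref{basic}(2) and with $s=e^{cz}$,
\[
\E p_n(z+Y)\,dz=\E q_n(z+G)\,dz=\Big(\int q_n(x)e^{-cx}\exp(-se^{-cx})\,dx\Big)ds.
\]
The function of $s$ in parentheses is CM. By \eqref{loc}, the law of $e^{-cY}$ is thus a vague limit on $(0,\infty)$ of measures with CM densities. Since $\phi(s)=\Pp\{e^{-cY}\ge s\}$, we get $(-1)^k\phi^{(k)}\ge0$ in the sense of distributions for all $k$. So $\phi$ is CM.
\end{proof}

\begin{lem}
Condition (N) implies that $\psi$ is rigid.
\end{lem}

\begin{proof}
Along a subsequence, $\Psi(f_n)>\delta$ for some $\delta>0$. Decreasing the $f_n$, we may assume that $f_n\in C_c^+$ and $\Psi(f_n)=\delta$. Fix $t>0$, and translate all the $f_n$ by the same amount to obtain $h_n$ with $\Psi(h_n)=t$.

The measure $\Lambda$ has the same null sets as its translates and as the law of $\theta_XD$. So $\langle h_n,\mu\rangle\to0$ in measure, for every finite measure that is absolutely continuous with respect to $\Lambda$. Consequently, for each $f\in C_c^+$,
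\[
\Psi(f)+t-\Psi(f+h_n)=\int\big(1-e^{-\langle f,\mu\rangle}\big)\big(1-e^{-\langle h_n,\mu\rangle}\big)\Lambda(d\mu)\longrightarrow0.
\]
Let $\xi$ be modelled on $\psi$. Expand the product in
\[
\E\Big[e^{-\langle f,\xi\rangle}\prod_{j=1}^k\big(1-e^{-\langle h_{n_j},\xi\rangle}\big)\Big]\ge0,
\]
and let $n_k,\dots,n_1$ tend to infinity one after the other. We obtain
\[
\sum_{j=0}^k(-1)^j\binom kj\phi(\Psi(f)+jt)\ge0.
\]
As $k$, $t$ and $\Psi(f)$ are arbitrary, $\phi$ is CM by (F3).
\end{proof}

\begin{lem}
Condition (E) implies that $\psi$ is rigid.
\end{lem}

\begin{proof}
Define
\[
Q(u)=\int_0^\epsilon ce^{-cs}\,\E u^{D((-s,0])}ds.
\]
This is a power series with nonnegative coefficients and no constant term. With $u_1=(1-e^{-c\epsilon})^{-1}$ we have $Q(1)=1/u_1$, and $Q(u_1)<\infty$ by (E). Moreover $Q(u_1)\ge u_1Q(1)=1$, with equality only if $Q$ is linear. In either case there is $u_0>1$, strictly inside the disc of convergence, with $Q(u_0)=1$.

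For $0<u\le1$ and $f=\infty\cdot\one_{(0,\infty)}-(\log u)\one_{(-\epsilon,\infty)}$, the definition of $\Lambda$ gives $\Psi(f)=c^{-1}e^{c\epsilon}(1-Q(u))$. Let $\xi$ be modelled on $\psi$. By Lemma \ref{basic}(1), for each $t>0$ there is $y$ such that
\[
H_t(u):=\phi\big(t(1-Q(u))\big)=\E\big[u^{\xi((y-\epsilon,y])};\,\M(\xi)\le y\big],\qquad0<u\le1.
\]
The right side is a power series with nonnegative coefficients. Since $Q'>0$ on $(0,1)$, the function $\phi$ is real analytic on $(te^{-c\epsilon},t)$ for every $t$, hence on $(0,\infty)$. Thus $H_t$ is real analytic on $(0,u_0)$.

By Pringsheim's theorem, the radius of convergence of a series with nonnegative coefficients is a singular point. So the series converges, and equals $H_t$, on all of $(0,u_0)$. It follows that $s\mapsto H_t(u_0e^{-s/t})$ is CM. As $t\to\infty$, this function tends to $\phi(u_0Q'(u_0)s)$. Hence $\phi$ is CM.
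\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection*{Proof of Corollary \ref{explicit}}
We check (N). For $f$ with $\Psi(f)<\infty$,
\[
2\Psi(f)-\Psi(2f)=\int\big(1-e^{-\langle f,\mu\rangle}\big)^2\Lambda(d\mu).
\]
So (N) holds whenever $\Psi(f_n)\to1$ and $\Psi(2f_n)\to2$. In case (2), this applies to $f_n=\one_{(-n,\infty)}/\alpha(n)$.

In case (1), note that $\Psi(se^{\beta x})=s^{c/\beta}\Psi(e^{\beta x})$. If $\Psi(e^{\beta x})=\infty$ for some $\beta>c$, then $f_n=e^{\beta x}/n$ satisfies (N). Otherwise take $\beta_n\downarrow c$ and $f_n=s_ne^{\beta_nx}$ with $\Psi(f_n)=1$. Then $\Psi(2f_n)=2^{c/\beta_n}\to2$. \qed

\section{Processes with two species}\label{s:species}

Let $S_1,S_2,S$ be positive random variables such that
\begin{equation}\label{pseudo}
aS_1+bS_2\eqd F(a,b)S,\qquad a,b\ge0,
\end{equation}
where $F$ is continuous and homogeneous of degree one. Put $\varphi(s)=\E e^{-sS}$ and fix $\ell>0$. Given $(S_1,S_2)$, let $\xi_1,\xi_2$ be independent Poisson processes of intensities $S_1e^{-x}dx$ and $S_2e^{-x}dx$. Set $\xi=\xi_1+\xi_2+\theta_{-\ell}\xi_2$. Then
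\begin{gather*}
L_\xi[f\,|\,y]=\varphi\big(e^{-y}F(a_f,b_f)\big),\\
a_f=\int\big(1-e^{-f(x)}\big)e^{-x}dx,\qquad b_f=\int\big(1-e^{-f(x)-f(x-\ell)}\big)e^{-x}dx.
\end{gather*}
So $\xi$ satisfies (SUS) with $c=1$ and $g(y)=\varphi(e^{-y})$.

\begin{lem}\label{species}
Suppose that $\xi^\circ\eqd\psi^\circ$ for a DPPP $\psi$ with exponent $c$. Then $c\le1$ and, for some finite measure $\varrho$ on $[0,1]$,
\begin{equation}\label{stableform}
F(a,b)^c=\int\big(a\sigma+b(1-\sigma)\big)^c\varrho(d\sigma).
\end{equation}
\end{lem}

\begin{proof}
For a point measure $\mu$, let $N_1(y)$ count the atoms above $-y$ that have no atom at distance exactly $\ell$. Let $N_2(y)$ count the atoms $x>-y$ for which $x-\ell$ is an atom. Put $X(\mu)=\lim_{y\to\infty}e^{-y}(N_1(y),N_2(y))$ when the limit exists. Then $X(\theta_z\mu)=e^zX(\mu)$, and $X(\xi)=(S_1,S_2)$ by the law of large numbers. Hence $X(\psi)=(X_1,X_2)$ exists in $(0,\infty)^2$, and $X_1/X_2\eqd S_1/S_2$.

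A DPPP charges no fixed point. So, almost surely, no two atoms from independent copies of $\psi$ are at distance $0$ or $\ell$, and $X$ is additive over such copies. The sum of $n$ copies has the law of $\theta_{c^{-1}\log n}\psi$. Thus $(X_1,X_2)$ is strictly $c$-stable. By (F4), $c\le1$ and $\E e^{-aX_1-bX_2}=\exp(-F_0(a,b)^c)$ with $F_0$ of the form \eqref{stableform}. In particular, $(X_1,X_2)$ satisfies \eqref{pseudo} with $F_0$ in place of $F$.

If $U-U'$ is bounded and $U\eqd U'+t$, then integrating the difference of the distribution functions gives $\E(U-U')=t$. Therefore, for $a,b>0$,
\[
\log\frac{F(a,b)}{F(1,1)}=\E\log\frac{aS_1+bS_2}{S_1+S_2}=\E\log\frac{aX_1+bX_2}{X_1+X_2}=\log\frac{F_0(a,b)}{F_0(1,1)}.
\]
So $F$ is a constant multiple of $F_0$.
\end{proof}

\begin{cor}\label{notSDP}
Let $F(a,b)=(a^\alpha+b^\alpha)^{1/\alpha}$ with $0<\alpha<1$. If $\varphi(s^{1/\alpha})$ is not CM, then $\xi$ is not an SDPPP.
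\end{cor}

\begin{proof}
Suppose that $\xi$ is an SDPPP with exponent $c$. By \eqref{stableform}, $F^c$ is subadditive. So $2^{c/\alpha}=F(1,1)^c\le2$, that is, $c\le\alpha$. Also (SUS) holds with this $c$, so $\varphi(s^{1/c})$ is CM. Composing with $s^{c/\alpha}$ and using (F3), we find that $\varphi(s^{1/\alpha})$ is CM.
\end{proof}

\subsection*{Proof of Theorem \ref{counter}(i)}
For independent standard Gaussian variables $\mathcal N_1,\mathcal N_2$, the stability of $\mathcal N_1^{-2}$ gives
\[
a\mathcal N_1^{-2}+b\mathcal N_2^{-2}\eqd(\sqrt a+\sqrt b)^2\mathcal N_1^{-2}.
\]
Pass to polar coordinates. The radial factor can be cancelled, because the characteristic function of its logarithm has no zeros. Hence
\begin{equation}\label{CKS}
\frac a{\cos^2\vartheta}+\frac b{\sin^2\vartheta}\eqd\frac{(\sqrt a+\sqrt b)^2}{\cos^2\vartheta}.
\end{equation}
This is \eqref{pseudo} with $\alpha=1/2$ and $S=\cos^{-2}\vartheta$. Substituting $t=\tan\vartheta$, we get
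\[
-\varphi'(s)=\frac2\pi\int_0^\infty e^{-s(1+t^2)}dt=\frac{e^{-s}}{\sqrt{\pi s}},
\]
so $\varphi(s)=\erfc\sqrt s$. Thus $1-g(y)\sim2\pi^{-1/2}e^{-y/2}$, and \eqref{RV} holds with $c_\xi=1/2$. The function $\varphi(s^2)=\erfc s$ decays faster than every exponential, so it is not CM. Corollary \ref{notSDP} applies. \qed

\subsection*{Proof of Theorem \ref{counter}(ii)}
Fix $\alpha\in(0,1)$. Let $P_t$ be the law on $(0,\infty)^2$ with Laplace transform $\exp(-t(a^\alpha+b^\alpha))$. By (F4), $k_\alpha(2t)/k_\alpha(t)$ is bounded, so $P_1\ge\eta P_2$ for some $\eta\in(0,1/2)$. Give $(S_1,S_2)$ the law $(P_1-\eta P_2)/(1-\eta)$. Then \eqref{pseudo} holds with $F=(a^\alpha+b^\alpha)^{1/\alpha}$, $S=S_1$ and
\[
\varphi(s^{1/\alpha})=\frac{e^{-s}-\eta e^{-2s}}{1-\eta}.
\]
This function is not CM, so $\xi$ is not an SDPPP. As $\eta<1/2$, \eqref{RV} holds with $c_\xi=\alpha$.

The DPPP of Theorem \ref{main}(a) has $\Psi(f)$ proportional to $a_f^\alpha+b_f^\alpha$. So its measure $\Lambda$ is a mixture, with weight proportional to $s^{-1-\alpha}ds$, of Poisson processes of intensity $se^{-x}dx$ made of single points or of pairs. Let $m$ be the position of the tip and put $s'=se^{-m}$. Under $\Lambda$, the pair $(m,s')$ has density proportional to $e^{-\alpha m}(s')^{-\alpha}e^{-s'}$.

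Hence, for $r<\ell$, the variable $D(\xi)([-r,0])-1$ is mixed Poisson with mean $s'(e^r-1)$, where $s'$ is Gamma distributed with shape $1-\alpha$. It follows that $\E e^{tD(\xi)([-r,0])}<\infty$ exactly when $(e^t-1)(e^r-1)<1$, that is, when $t<-\log(1-e^{-r})$.

Given $c,\epsilon,t$, choose $\alpha$ so close to $1$ that this holds for $r=c\epsilon/\alpha$, and take $\ell>r$. Dilating the line by the factor $\alpha/c$ gives the required process. \qed

\section{A profile that is not a Gumbel mixture}\label{s:tower}

We prove Theorem \ref{counter}(iii). If (US) holds and $\langle e^{\beta x},\xi\rangle<\infty$ for some $\beta$, then $g$ is a Gumbel mixture of scale $1/\beta$. An example must therefore grow faster than every exponential. We obtain one as a limit of finite-dimensional models with increasing growth rates. Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

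\subsection{One step}
A \emph{level} consists of a rate $\beta>0$ and the space $V$ of real trigonometric polynomials with a given period $L$ and a given bound on the degree. Let $\C\subset V$ be the cone of nonnegative polynomials; it has nonempty interior. For $v\in\C$, write $|v|$, $\rho(v)$ and $A(v)$ for its maximum, minimum and mean. We identify $v$ with the measure $e^{-\beta x}v(x)dx$. Then $\theta_z$ acts on $V$ as $e^{\beta z}$ times a map that preserves the supremum norm and the volume.

Consider a second level, marked with primes, with $\beta'=2\beta$ and $d=\dim V'$. Let $N\ge1$. Let $q$ be a bounded probability density on $\C'$, supported in a compact set not containing $0$, and bounded below on $\{w\in\C':1\le|w|\le e^{\beta'L}\}$.

Given a nonzero \emph{input} $u\in\C$, let $(x_i)$ be a Poisson process of intensity $Ne^{-\beta x}u(x)dx$, and let $w_i$ be independent with density $q$. The \emph{output} is
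\[
v=\sum_i\theta_{x_i}w_i\in\C'.
\]
The series converges because $\sum_ie^{\beta'x_i}<\infty$. This Markov kernel commutes with shifts, and it maps a sum of inputs to the sum of independent outputs.

\begin{lem}\label{approx}
Let the input $u$ be random. The parameters $N,V',q$ can be chosen so that, as measures with the vague topology, $v$ and $u$ are arbitrarily close in probability.
\end{lem}

\begin{proof}
First fix $N$ so large that $N^{-1}\sum_i\delta_{x_i}$ is close to $u$. The output is the measure $e^{-\beta'x}\sum_ie^{\beta'x_i}w_i(x-x_i)dx$.

If each $w_i(x)dx$ is replaced by $\varpi=N^{-1}\sum_{j\in\mathbb Z}\delta_{jL'}$, this becomes $N^{-1}\sum_i\delta_{x_i}$ plus the terms with $j\ne0$. For $L'>2R$, those terms have mass at most $e^{\beta'R}\sum_{|x_i|\ge L'-R}e^{\beta'x_i}$ on $[-R,R]$. This tends to $0$ as $L'\to\infty$. Fix a large $L'$.

Since $\sum_ie^{\beta'x_i}<\infty$, replacing $\varpi$ by a Fej\'er mean $\varpi_n$ of high degree makes a small further error. This determines $V'$. Finally, choose $q$ so that $\E|w_i-\varpi_n|$ is small. For example, mix the uniform law on a small neighbourhood of $\varpi_n$ in $\C'$ with a small multiple of the uniform law on $\{w\in\C':1\le|w|\le e^{\beta'L}\}$.
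\end{proof}

\begin{lem}\label{density}
Let $a=A(u)$. The output has a continuous density $p_u$. For $v$ in the interior of $\C'$, with $\rho=\rho(v)$ and with constants independent of $u$ and $v$,
\begin{align}
p_u(v)&\le Ca|v|^{-d-1/2}\exp(-\kappa a\rho^{-1/2}),\label{upper}\\
p_u(v)&\ge\kappa a|v|^{-d-1/2}\qquad\text{if }a\le\kappa\rho^{1/2}.\label{lower}
\end{align}
\end{lem}

\begin{proof}
The summands $\theta_{x_i}w_i$ form a Poisson process on $\C'$ with intensity
\[
m_u(w)=N\int e^{-\beta x-\beta'dx}u(x)\,q(\theta_{-x}w)\,dx\asymp a|w|^{-d-1/2}.
\]
Indeed, the factor $q(\theta_{-x}w)$ vanishes unless $x$ is within a bounded distance of $(\log|w|)/\beta'$, and it is bounded below on a full period of $u$. Since $\C'$ has interior,
\begin{equation}\label{fourier}
\int_{|w|\le1/|\zeta|}(1-\cos\langle\zeta,w\rangle)\,m_u(w)\,dw\ge\kappa a|\zeta|^{1/2},\qquad\zeta\ne0.
\end{equation}
By Fourier inversion, $p_u$ is continuous and $p_u\le Ca^{-2d}$.

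We first prove \eqref{upper} without the exponential factor. The last bound suffices if $|v|\le a^2$. Otherwise put $r=|v|/(4d+2)$ and $R=|v|^{1/2}/a>1$. By the Mecke formula, configurations with a summand of norm greater than $r$ contribute at most $\sup_{|w|>r}m_u(w)\le Ca|v|^{-d-1/2}$ to the density.

Split the sum of the summands of norm at most $r$ into independent halves $s_1,s_2$ with the same law. Each has density at most $Ca^{-2d}$, by \eqref{fourier} for $|\zeta|\ge1/r$ and because $r\ge\kappa a^2$. Define $\lambda$ by $e^{\lambda r}=R$. Then
\[
\int_{|w|\le r}(e^{\lambda|w|}-1)\,m_u(w)\,dw\le CRar^{-1/2}\le C,
\]
so $\Pp\{|s_1|\ge|v|/2\}\le Ce^{-\lambda|v|/2}=CR^{-2d-1}$. If $s_1+s_2=v$, then one half has norm at least $|v|/2$. So the density of $s_1+s_2$ at $v$ is at most $Ca^{-2d}R^{-2d-1}=Ca|v|^{-d-1/2}$.

To gain the exponential factor, write $p_u=p_{u/2}*p_{u/2}$. In a decomposition of $v$, one half has norm at least $|v|/2$, and the bound just proved applies to its density. The other half is pointwise at most $v$, so none of its summands has minimum greater than $\rho$. This has probability at most $\exp(-\kappa a\rho^{-1/2})$, which proves \eqref{upper}.

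For \eqref{lower}, let $s$ be the sum of the summands of norm at most $\rho/4$. If $a/\rho^{1/2}$ is small enough, then $\E|s|\le Ca\rho^{1/2}\le\rho/4$, and the other summands have total intensity at most $1$. On $\{|s|\le\rho/2\}$ we have $v-s\in\C'$ and $\rho/2\le|v-s|\le2|v|$. Requiring exactly one large summand gives
\[
p_u(v)\ge e^{-1}\E[m_u(v-s);|s|\le\rho/2]\ge\kappa a|v|^{-d-1/2}.\qedhere
\]
\end{proof}

\subsection{Iteration}
Start from $v_0=e^{-x}dx$, at the level with $\beta=1$ and $V$ the constants. Let $v_k$ be the output of a step with input $v_{k-1}$, so that level $k$ has rate $2^k$.

Fix a complete metric for the vague topology, and let $\delta$ be the distance from $v_0$ to $0$. By Lemma \ref{approx}, we can arrange that $v_k$ is within $2^{-k-1}\delta$ of $v_{k-1}$ with probability at least $1-2^{-k-1}$. Then $v_k$ converges almost surely to a random measure $v_\infty$, which is nonzero with positive probability.

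Let $P^k_t$ be the law of $\theta_{\log t}v_k$. We have $P^k_t*P^k_{t'}=P^k_{t+t'}$ by induction, and also for $k=\infty$ by passage to the limit. So the Cox process $\psi$ directed by $v_\infty$ satisfies $L_\psi[f\,|\,y]=\exp(-e^{-y}\Psi(f))$ for some $\Psi$. By (F2), it is a DPPP with exponent $1$.

Call a finite signed measure $\mu$ on $(0,\infty)$ \emph{$k$-admissible} if $\int P_t^k\,\mu(dt)\ge0$. This property is preserved by the Markov kernels and by weak limits, so it implies $\infty$-admissibility. It is also preserved by dilations of $\mu$, which correspond to shifts. The function $k_\alpha$ in the next lemma is defined in (F4).

\begin{lem}\label{signed}
For $k\ge3$ and $\alpha_k=2^{2-k}$, there is a $k$-admissible measure $\mu_k$ with bounded support such that $\int k_{\alpha_k}d\mu_k<0$.
\end{lem}

\begin{proof}
Let $\beta=2^{k-1}$ and $\gamma=\beta/(\beta-1)$. By the convolution property, $A(\theta_{\log t}v_{k-1})=t^\beta A(v_{k-1})$ has the law of $\sigma_t$, where $\sigma$ is a stable subordinator of index $1/\beta$.

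Let $P_t(v)$ be the density of $P^k_t$. Put $r=\rho(v)^{1/2}$, $z=r^{-1/\beta}$ and $\Xi=r|v|^{-d-1/2}$. Average Lemma \ref{density} over the input. Differentiating the Laplace transform of $\sigma_1$ for the first bound, and using scaling and (F4) for the second, we get
\begin{align*}
P_1(v)&\le C|v|^{-d-1/2}\,\E[\sigma_1e^{-\kappa\sigma_1/r}]\le C\,\Xi\,ze^{-\kappa_0z},\\
P_t(v)&\ge\kappa|v|^{-d-1/2}\,\E[\sigma_t;\sigma_t\le\kappa r]\ge\kappa\,\Xi\,tz\exp(-C(tz)^\gamma),
\end{align*}
for some $\kappa_0>0$. Let $J$ be large. For $j\ge J$ and $2^j\le z\le2^{j+1}$, these bounds give $P_1(v)\le e^{-\kappa_02^{j-1}}P_{2^{-j}}(v)$. For $z\le2^J$ and $T\ge2$, they give $P_1(v)\le\exp(C_JT^\gamma)P_T(v)$. Hence
\[
\mu_k=\sum_{j\ge J}e^{-\kappa_02^{j-1}}\delta_{2^{-j}}+\exp(C_JT^\gamma)\,\delta_T-\delta_1
\]
is $k$-admissible.

Choose $J$ so that the first sum contributes less than $k_{\alpha_k}(1)/2$ to $\int k_{\alpha_k}d\mu_k$. Since $\alpha_k>1/\beta$, we have $1/(1-\alpha_k)>\gamma$. By (F4), the contribution of $\delta_T$ tends to $0$ as $T\to\infty$. So the integral is negative for large $T$.
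\end{proof}

\subsection*{Proof of Theorem \ref{counter}(iii)}
Put $\eta_k=-\int k_{\alpha_k}d\mu_k>0$. Let $\mu_k^r$ be the image of $\mu_k$ under $t\mapsto rt$, and set
\[
\mu=\delta_1+\sum_{k\ge3}\epsilon_k\mu_k^{r_k},
\]
with $\epsilon_k,r_k>0$ chosen inductively as follows. First take $\epsilon_k$ so small that $\epsilon_k\|\mu_k\|\le2^{-k}$ and $\epsilon_k\|\mu_k\|\sup k_{\alpha_l}\le2^{-k}\epsilon_l\eta_l$ for $3\le l<k$. Then take $r_k$ so small that $\mu_k^{r_k}$ is carried by $(0,1]$, and that the earlier terms of $\mu$ contribute less than $\epsilon_k\eta_k/2$ to $\int k_{\alpha_k}(t/r_k)\mu(dt)$. This is possible because $k_{\alpha_k}$ is bounded and vanishes at infinity. With these choices,
\begin{equation}\label{negative}
\int k_{\alpha_k}(t/r_k)\,\mu(dt)<0,\qquad k\ge3.
\end{equation}

The measure $\mu$ is $\infty$-admissible and carried by $(0,1]$. Its total mass and its first moment are at least $3/4$. Normalize it to have total mass one. Then $\int P_t^\infty\mu(dt)$ is the law of a random measure. The Cox process $\xi$ directed by this random measure satisfies (US), with $g(y)=\phi(e^{-y})$ and $\phi(s)=\int e^{-ts}\mu(dt)$. Since $1-\phi(s)\sim s\int t\,\mu(dt)$ as $s\downarrow0$, \eqref{RV} holds with $c_\xi=1$.

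By (F4), $\phi(s^\alpha)$ is the Laplace transform of the continuous function
\[
x\mapsto x^{-1}\int k_\alpha(tx^{-\alpha})\mu(dt).
\]
So by \eqref{negative}, $\phi(s^{\alpha_k})$ is not CM for any $k$. But (SUS) with some $c$ would make $\phi(s^\alpha)$ CM for $\alpha=1/c$, and hence for all smaller $\alpha$. \qed

\section{Optimality of the tail condition}\label{s:tail}

We prove Theorem \ref{counter}(iv) by finding a solution of \eqref{pseudo} that is too rough to satisfy \eqref{stableform}. Enlarging $\omega$ for large $y$, we may assume that it is concave and increasing on $[0,\infty)$, with $\omega(0)=0$, $\omega(y)\ge\log(1+y)$ and $\omega(y)=o(y)$. In particular, $\omega$ is subadditive.

\subsection{The functions $\varphi$ and $F$}
Let $q_0$ be the probability density proportional to $e^{-3\omega(y)}\one_{y>0}$. For a large parameter $W$, let $q$ be the convolution of $q_0$ with $(\pi W\cosh(y/W))^{-1}$. Then $q$ is analytic for $|\im z|<\pi W/2$. For real $t$, for $s\ge0$ and for complex $|z|\le W$,
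\begin{equation}\label{qbounds}
\begin{gathered}
q(t-s)\le e^{3\omega(s)}q(t),\qquad|q(t+z)|\le Cq(t),\\
|q'(t+z)|+|q''(t+z)|\le CW^{-1}q(t),
\end{gathered}
\end{equation}
with an absolute constant $C$. The first bound is inherited from $q_0$, and the others from $1/\cosh$.

Let $\log S$ have density $q$, and put $\varphi(s)=\E e^{-sS}$. The left tail of $q$ gives $\varphi(s)=O(s^{-1/W})$ as $s\to\infty$.

Next put $\lambda_n=\exp(2^n)$ and $\epsilon_n=4^{-n}e^{-3\omega(2^n)}$, so that $\epsilon_n=\lambda_n^{-o(1)}$. Define
\[
H(\zeta)=\frac1{\cosh^2(\zeta/4)}\sum_{n\ge1}\frac{\epsilon_n}{\lambda_n}\,\frac{\cos\lambda_n\zeta}{\cosh\pi\lambda_n},\qquad|\im\zeta|\le\pi.
\]
The function $H$ is even, real on $\R$, and analytic in the open strip. Both $H$ and $H'$ are continuous on the closed strip and bounded there by $Ce^{-|\re\zeta|/2}$. For a small $\epsilon>0$, set
\[
\chi(w)=2\log(1+\sqrt w)+\epsilon H(\log w),\qquad F(a,b)=b\,e^{\chi(a/b)}.
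\]
Then $\chi$ is analytic in $\mathbb C\setminus(-\infty,0]$ with bounded imaginary part, and $F(a,b)=F(b,a)$.

On the lower side of the cut, write $\chi_-(v)=\chi(ve^{-i\pi})$ and
\[
\Theta(v)=1-v\chi_-'(v)=\frac1{1-i\sqrt v}-\epsilon H'(\log v-i\pi).
\]
Fix $\epsilon$ so small that $\im\Theta(u)\ge\sqrt u/4$ for $0<u\le1$. Let $\Delta(r)=\sum_n\epsilon_n\min(1,\lambda_nr)$. For $0<u\le1$, $0<r<1$ and $v=u(1-r)$, termwise estimates give
\begin{equation}\label{chibounds}
|\chi_-(u)|\le C\sqrt u,\qquad|\chi_-(v)-\chi_-(u)|+|\Theta(v)-\Theta(u)|\le C\sqrt u\,\Delta(r).
\end{equation}
By the subadditivity of $\omega$,
\begin{equation}\label{dini}
\int_0^1e^{3\omega(\log(1/r))}\Delta(r)\frac{dr}r\le\sum_n\epsilon_n(2^n+C)e^{3\omega(2^n)}<\infty.
\end{equation}
None of these constants depends on $W$.

\begin{lem}\label{positive}
For large $W$, the function $\Phi(a,b)=\varphi(F(a,b))$ is the Laplace transform of a probability density on $(0,\infty)^2$.
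\end{lem}

\begin{proof}
The formula
\[
\varphi(be^z)=\int_0^\infty e^{-bs}q(\log s-z)\,\frac{ds}s
\]
continues its left side analytically to $|\im z|\le W$, with modulus at most $C\varphi(be^{\re z})$. So, for fixed $b>0$, the function $\Phi(\cdot,b)$ is bounded and analytic in the slit plane, continuous up to each side of the cut, and $O(|a|^{-1/W})$ at infinity. Cauchy's formula gives, for $a>0$,
\[
\Phi(a,b)=\frac b\pi\int_0^\infty\frac{dv}{a+bv}\int_0^\infty e^{-bs}\im q(\log s-\chi_-(v))\frac{ds}s,
\]
and the integral converges absolutely. Write $(a+bv)^{-1}=\int_0^\infty e^{-(a+bv)x}dx$. Substitute $y=s+vx$, and then $v=u(1-r)$ with $u=y/x$. We obtain
\begin{gather*}
\Phi(a,b)=b\iint_{(0,\infty)^2}e^{-ax-by}K(x,y)\,dx\,dy,\\
K(x,y)=\frac1{\pi x}\int_0^1\im q\big(\log(yr)-\chi_-(v)\big)\frac{dr}r.
\end{gather*}
By \eqref{qbounds} and dominated convergence, $K(x,0+)=0$, and $p=\partial_yK$ is continuous on the open quadrant, with
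\begin{equation}\label{pformula}
\pi xy\,p(x,y)=\int_0^1\im\Big[q'\big(\log(yr)-\chi_-(v)\big)\Theta(v)\Big]\frac{dr}r.
\end{equation}

Extend $K$ by zero. Its distributional derivative in $y$ has Laplace transform $\Phi$, which is symmetric. Hence $p(x,y)=p(y,x)$, and it suffices to show that $p\ge0$ when $u\le1$.

Replace $v$ by $u$ in \eqref{pformula}. By \eqref{qbounds}, \eqref{chibounds} and \eqref{dini}, this changes the integral by at most
\[
\frac CW\sqrt u\int_0^1q(\log y+\log r)\Delta(r)\frac{dr}r\le\frac CW\sqrt u\,q(\log y).
\]
The new integral can be evaluated exactly. It equals
\[
\im\big[q(\log y-\chi_-(u))\,\Theta(u)\big]\ge\Big(\frac14-\frac CW\Big)\sqrt u\,q(\log y).
\]
So $p>0$ for large $W$. Then $K(x,y)=\int_0^yp(x,y')dy'$, and Tonelli's theorem shows that $\Phi$ is the Laplace transform of $p$. The total mass is $\varphi(0)=1$.
\end{proof}

\subsection*{Proof of Theorem \ref{counter}(iv)}
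By Lemma \ref{positive}, \eqref{pseudo} holds for some $(S_1,S_2)$. Let $\xi$ be the corresponding process of Section \ref{s:species}; it satisfies (US). Its maximum has the law of $\log S+G+\log F(1,1)$, with $G$ an independent standard Gumbel variable. By subadditivity, $\E e^{\omega(\M(\xi)_+)}<\infty$, which gives the required tail bound.

Suppose that $\xi^\circ\eqd\psi^\circ$ for a DPPP $\psi$ with exponent $c$. By Lemma \ref{species} and analytic continuation, we have $c\le1$ and, in the slit plane,
\[
f(w):=e^{c\chi(w)}=\int(w\sigma+1-\sigma)^c\varrho(d\sigma).
\]
Let $w=e^\zeta$, where $\zeta=x+i(\pi-\delta)$, $0\le x\le1$ and $\delta>0$ is small. Then
\[
|w\sigma+1-\sigma|\ge\kappa\big(|1-\sigma-\sigma e^x|+\sigma\delta\big).
\]
Differentiating twice and integrating in $x$, we get $\int_0^1|f''(w)|dx\le C\delta^{c-1}$. (If $c=1$, then $f''=0$.) Now $f''=cf(\chi''+c(\chi')^2)$, and $\chi,\chi'$ are bounded on these arcs, uniformly in $\delta$. Therefore
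\begin{equation}\label{smooth}
\int_0^1|H''(x+i(\pi-\delta))|\,dx\le C\delta^{c-1}.
\end{equation}

On the other hand, on the same segments,
\[
H''(\zeta)=-\frac1{\cosh^2(\zeta/4)}\sum_m\epsilon_m\lambda_m\frac{\cos\lambda_m\zeta}{\cosh\pi\lambda_m}+O(1).
\]
Take $\delta=1/\lambda_n$. The term $m=n$ has modulus at least $\kappa\epsilon_n\lambda_n$, since $|\cos\lambda_n\zeta|\ge\sinh(\pi\lambda_n-1)$. The terms with $m<n$ sum to $O(\lambda_n^{1/2})$. Those with $m>n$ sum to at most $2\sum_m\lambda_me^{-\sqrt{\lambda_m}}<\infty$. So $|H''|\ge\lambda_n^{1-o(1)}$ on the whole segment. As $c>0$, this contradicts \eqref{smooth} for large $n$. \qed

\section*{Appendix: standard facts}

(F1) Suppose that $L_{\xi_n}[f\,|\,0]\to L(f)$ for all $f\in C_c^+$, and that $L(sf)\to1$ as $s\downarrow0$. Then $L$ is the Laplace functional of a point process. Indeed, each sequence $\langle f,\xi_n\rangle$ is tight, so the laws of the $\xi_n$ are relatively compact \cite[Chapter 4]{Ka}.

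(F2) Let $\psi$ be a point process, not almost surely zero, such that $\log L_\psi[f\,|\,y]=e^{-cy}\log L_\psi[f\,|\,0]$ for all $f\in C_c^+$ and all $y$. Then $\psi$ is a DPPP with exponent $c$ and decoration $\theta_mD$, where $m\in\R$ and $\M(D)=0$. The number $m$ and the law of $D$ are unique. This is \cite[Corollary 3.2]{Mai}, after rescaling.

(F3) A function is CM if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. For a continuous function, this holds if and only if all alternating differences $\sum_j(-1)^j\binom kj\phi(s+jt)$, $k\ge0$, $s,t>0$, are nonnegative. The class of CM functions is closed under finite pointwise limits, and under composition with $s^\alpha$ for $0<\alpha\le1$. See \cite[Chapter XIII]{Fe}.

(F4) For $0<\alpha<1$, the law with Laplace transform $\exp(-ts^\alpha)$ has density $x^{-1}k_\alpha(tx^{-\alpha})$. The function $k_\alpha$ is positive and continuous on $(0,\infty)$. For some positive constants, $k_\alpha(t)\sim C_\alpha t$ as $t\downarrow0$, and $\log k_\alpha(t)\sim-C'_\alpha t^{1/(1-\alpha)}$ as $t\to\infty$. A strictly $c$-stable vector with values in $(0,\infty)^2$ has $c\le1$, and minus the logarithm of its Laplace transform has the form of the right side of \eqref{stableform}. See \cite[Sections 14 and 21]{Sa}.

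\end{document}
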